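\documentclass[11pt, twoside, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\keywords}[1]{\par\addvspace\baselineskip\noindent\textbf{Keywords:}\enspace\ignorespaces#1}
\newcommand{\AMSclassification}[1]{\par\addvspace\baselineskip\noindent\textbf{Mathematical subject classification:}\enspace\ignorespaces#1}

\title{A short proof of the obstruction \\ to continuous sub-actions \\ for regularly varying interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garibaldi and Inoquio-Renteria showed that a regularly varying neutral fixed point of an interval map forces the existence of potentials, with suitable moduli of continuity, that have no continuous sub-action. We prove their theorem in about a page, using only elementary calculus. Our potential is the largest function with a given modulus of continuity that lies below the coboundary of $\pm\sin(\log x)$. One argument covers both attracting and repelling fixed points.

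\keywords{ergodic optimization, sub-actions, modulus of continuity, neutral fixed point, Lipschitz envelope.}

\AMSclassification{26A12, 26A16, 37E05.}
\end{abstract}

\section{Introduction}

Consider a Borel map $T$ of a compact metric space $X$, and write $M(X,T)$ for its set of invariant Borel probabilities. A continuous function $f:X\to\mathbb R$, or \emph{potential}, has maximum ergodic average
\[
m(f,T):=\sup_{\mu\in M(X,T)}\int f\,d\mu ,
\]
and a \emph{sub-action} for $f$ is any $u:X\to\mathbb R$ such that
\[
f+u-u\circ T\le m(f,T).
\]
Continuous sub-actions serve to locate the measures that attain $m(f,T)$ (see the survey~\cite{Jen19}). They exist, for instance, for H\"older potentials over expanding circle maps~\cite{CLT01}.

Morris~\cite{Mor09} showed that existence can fail for H\"older potentials when the map has a neutral fixed point. Garibaldi and Inoquio-Renteria~\cite{GI18} extended his counterexample to general moduli of continuity and to regularly varying fixed points, either attracting or repelling. More recently, Jenkinson, Zhang and Zhao~\cite[Theorem~C]{JZZ26} gave a divergence condition at a weakly repelling fixed point under which some potential has no bounded sub-action. From it they deduced an integral test for interval maps~\cite[Theorem~F]{JZZ26}. For moduli that fail the Dini condition, see also Jenkinson and Zhao~\cite{JZ26}.

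Our purpose is to give a short, self-contained proof of the main theorem of~\cite{GI18}, which we now recall.

\subsection{Statement of the result}

We say that $V:(0,+\infty)\to(0,1)$ is \emph{regularly varying at $0$ with index $\sigma$} when
\begin{equation}\label{rv}
\lim_{x\to0}\frac{V(tx)}{V(x)}=t^\sigma\qquad\forall\,t>0.
\end{equation}
We write $\mathcal M$ for the set of continuous, non-decreasing, concave functions $\omega:[0,+\infty)\to[0,+\infty)$ with $\omega(0)=0$. Given $\omega\in\mathcal M$, a function $f$ belongs to $\mathscr C^\omega([0,1])$ if, for some constant $K$, one has $|f(x)-f(y)|\le K\omega(|x-y|)$ for all $x,y\in[0,1]$.

\begin{theorem}[Garibaldi and Inoquio-Renteria]\label{main}
Let $V$ be continuous, increasing and regularly varying at $0$ with index $\sigma>0$. Let $T:[0,1]\to[0,1]$ be a Borel map fixing $0$ such that, for one choice of sign, $T(x)=x(1\pm V(x))$ for all small $x>0$. If $\omega\in\mathcal M$ and
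\begin{equation}\label{liminf}
\liminf_{x\to0}\frac{\omega(x)}{V(x)}>0,
\end{equation}
then some $f\in\mathscr C^\omega([0,1])$ satisfies $m(f,T)=\int f\,d\delta_0=f(0)$ and has no continuous sub-action.
\end{theorem}

In~\cite{GI18} the map is also assumed to be invertible near $0$. We do not need this.

As in~\cite{GI18}, continuity of a sub-action will be contradicted by orbit segments that shrink to $0$ while their Birkhoff sums stay above a positive constant. The difficulty is to produce such segments without making $m(f,T)$ exceed $f(0)=0$. The original proof builds $f$ from positive and negative bumps and checks that, along every orbit, each gain is cancelled by a later loss. This calls for sharp asymptotics of the orbits, the representation theorem for regularly varying functions, upper and lower counts of visits, and Birkhoff's ergodic theorem.

We choose a sub-action first. We take a bounded function $v$ that oscillates at $0$, and let $f$ be the largest function below $v\circ T-v$ that has a fixed multiple of $\omega$ as modulus of continuity. The regularity of $f$ and the inequality $m(f,T)\le0$ then hold by construction, and none of the tools just listed is required.

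The envelope formula that defines $f$ is classical (see McShane~\cite{McS34}). Coboundaries have been used before to control all the invariant integrals of a counterexample, by Zinsmeister~\cite[\S3]{BJ02}, by Morris~\cite{Mor07} and in~\cite{JZ26}. In those works the potential is a series of continuous coboundaries, whereas ours is a minorant of the coboundary of one discontinuous function. The two theorems of~\cite{JZZ26} quoted above concern repelling fixed points, that is, the sign $+$, and there their conclusion is stronger. We know that paper only through excerpts and the account in~\cite{JZ26}, so we cannot compare the constructions in detail.

After some examples, Section~\ref{prelim} introduces the envelope and the coboundary, and Section~\ref{proof} proves Theorem~\ref{main}. The Appendix, which is not needed for that proof, shows that the same method gives the integral test for regularly varying maps of either sign.

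\subsection{Examples}

Only the values of $V$ near $0$ matter. For the Manneville-Pomeau map $T_s(x)=x(1+x^s)\bmod 1$, with $0<s\le1$, we may take $\omega(h)=h^s$. The proof shows that, for every large $K$, the $s$-H\"older function
\[
f(x)=\inf_{y\in[0,1]}\big[\sin(\log T_s(y))-\sin(\log y)+K|x-y|^s\big]
\]
has no continuous sub-action. Here $\sin(\log0)$ is read as $0$.

The Farey map equals $x/(1-x)$ near $0$, and its inverse branch $x/(1+x)$ is an example with the sign $-$. In both cases $V(x)/x\to1$, so the counterexample can be taken Lipschitz.

\section{Preliminaries}\label{prelim}

\subsection{Minorants with a given modulus of continuity}

By concavity, every $\omega\in\mathcal M$ is subadditive: $\omega(s+t)\le\omega(s)+\omega(t)$.

\begin{lemma}\label{envelope}
Let $\omega\in\mathcal M$ and $C>0$, and let $g:[0,1]\to\mathbb R$ be any function with $|g|\le C\omega$. Then
\[
f(x):=\inf_{y\in[0,1]}\big[g(y)+4C\omega(|x-y|)\big]
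\]
belongs to $\mathscr C^\omega([0,1])$ and satisfies
\begin{equation}\label{sandwich}
\inf_{[x/2,\,2x]\cap[0,1]}g\ \le\ f(x)\ \le\ g(x)\qquad\forall\,x\in[0,1].
\end{equation}
In particular, $f(0)=g(0)=0$.
\end{lemma}

\begin{proof}
The infimum is finite because $g$ is bounded. Since $\omega$ is non-decreasing and subadditive, each bracket has modulus of continuity $4C\omega$ as a function of $x$, and hence so does $f$. The choice $y=x$ gives $f(x)\le g(x)$.

If $y\in[x/2,2x]$, the bracket is at least $g(y)$. For any other $y$, both $x$ and $y$ are at most $2|x-y|$, so that
\[
g(x)-g(y)\le C\omega(x)+C\omega(y)\le4C\omega(|x-y|),
\]
and the bracket is at least $g(x)$. This proves the lower bound.
\end{proof}

\subsection{A coboundary near the fixed point}

Assume the hypotheses of Theorem~\ref{main}. With the same sign as in the formula for $T$, define
\[
v(x):=\pm\sin(\log x)\ \text{ for }x>0,\qquad v(0):=0,\qquad g:=v\circ T-v.
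\]
By~\eqref{liminf}, $V(x)=O(\omega(x))$ as $x\to0$, and in particular $V(x)\to0$. Thus $\log T(x)=\log x\pm V(x)+O(V(x)^2)$, and Taylor's formula for the sine gives
\begin{equation}\label{taylor}
g(x)=V(x)\big(\cos(\log x)+o(1)\big)\qquad\text{as }x\to0.
\end{equation}
It follows that $|g|/\omega$ is bounded on some interval $(0,\eta]$. It is bounded on $[\eta,1]$ as well, because $|g|\le2$ and $\omega\ge\omega(\eta)>0$ there. Since $g(0)=0$, we have $|g|\le C\omega$ on $[0,1]$ for some $C>0$.

\section{Proof of Theorem~\ref{main}}\label{proof}

Let $f\in\mathscr C^\omega([0,1])$ be the function that Lemma~\ref{envelope} associates with this $g$.

\subsection{The equality $m(f,T)=0$}

Since $f\le g$ and $v$ is bounded and Borel, every invariant probability $\mu$ satisfies
\[
\int f\,d\mu\le\int v\circ T\,d\mu-\int v\,d\mu=0.
\]
The measure $\delta_0$ is invariant and $f(0)=0$. Hence $m(f,T)=\int f\,d\delta_0=0$.

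\subsection{Absence of continuous sub-actions}

Let $a=e^{-2\pi k}$, where $k$ is a large integer, and let $I=[a/2,2a]$. For $y\in[a/4,4a]$ we have $\cos(\log y)\ge\cos(\log4)>1/6$, so~\eqref{taylor} gives $g(y)\ge V(y)/6\ge V(a/4)/6$. By~\eqref{sandwich},
\[
f\ge\frac{V(a/4)}{6}\quad\text{on }I.
\]

The map $T$ moves all points of $I$ in the same direction, by a distance between $\frac a2V(a/2)>0$ and $2aV(2a)$. So the orbit of $a$ leaves $I$ at some first time $n$, and $T^n(a)\le4a$. To leave, it must travel at least $a/2$, whence
\[
n\ge\frac1{4V(2a)}.
\]

Now let $u$ be any sub-action for $f$, so that $f\le u\circ T-u$. Summing along this orbit segment, we get
\[
u(T^n(a))-u(a)\ \ge\ \sum_{j=0}^{n-1}f(T^j(a))\ \ge\ \frac{V(a/4)}{24\,V(2a)}.
\]
As $k\to\infty$, both $a$ and $T^n(a)$ tend to $0$, while by~\eqref{rv} the right side tends to $8^{-\sigma}/24>0$. Therefore $u$ is not continuous at $0$. \qed

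\paragraph{Comments on the proof.}
The continuity of $V$ was not used, and regular variation entered only through $\liminf_{x\to0}V(x/8)/V(x)>0$. Observe also that $f$ does have a bounded sub-action, namely $v$, which is smooth on $(0,1]$. For this potential, only continuity at the fixed point fails.

\section*{Appendix: On bounded sub-actions}

If the oscillations of $v$ are allowed to grow, Lemma~\ref{envelope} rules out bounded sub-actions too. The condition below is weaker than~\eqref{liminf}. For repelling fixed points, this integral test is due to Jenkinson, Zhang and Zhao~\cite[Theorem~F]{JZZ26}.

\begin{theorem}
Let $T$ and $V$ be as in Theorem~\ref{main}, with either sign. If $\omega\in\mathcal M$ and
\[
\int_0^1\frac{\omega(s)}{sV(s)}\,ds=\infty,
\]
then some $f\in\mathscr C^\omega([0,1])$ with $m(f,T)=f(0)=0$ has no bounded sub-action.
\end{theorem}

\begin{proof}
We first find a substitute for the logarithm. Note that $\omega>0$ on $(0,1]$, and that $V(x)\to0$ as $x\to0$ because $V$ is increasing and $\sigma>0$. Put
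\[
h:=\min\{\omega,V\},\qquad\Phi(x):=\int_x^1\frac{h(s)}{sV(s)}\,ds\quad(0<x\le1).
\]
Write $A\asymp B$ when $A/B$ lies between two positive constants. For small $x$ and $s\in[x/2,2x]$, we have $\omega(s)\asymp\omega(x)$ and $V(s)\asymp V(x)$, hence $h(s)\asymp h(x)$. Moreover $T(x)\in[x/2,2x]$ and $|T(x)-x|=xV(x)$. Therefore, for small $x$,
\begin{equation}\label{phi}
\Delta(x):=|\Phi(T(x))-\Phi(x)|\asymp h(x),\qquad|\Phi-\Phi(x)|\le\log2<1\ \text{ on }[x/2,2x].
\end{equation}
Also $\Phi(x)\to\infty$ as $x\to0$. If $h=\omega$ near $0$, this is the hypothesis. Otherwise $h(x)=V(x)$ for arbitrarily small $x$, and $\Phi(x)-\Phi(2x)\asymp1$ for these $x$.

Next, define
\[
v(x):=\min_{k\in\mathbb Z}|\Phi(x)-k^2|\ \text{ for }x>0,\qquad v(0):=0,\qquad g:=\min\{v\circ T-v,\ \omega\}.
\]
Near $0$ we have $v\circ T-v\ge-\Delta$. Away from $0$ the function $v$ is bounded, and $v\circ T-v\ge-v$. Thus $|g|\le C\omega$ for some $C$, and Lemma~\ref{envelope} provides $f\in\mathscr C^\omega([0,1])$ with $f(0)=0$ and $f\le v\circ T-v$. Let $v_N:=\min\{v,N\}$. The functions $v_N\circ T-v_N$ are bounded below by $-C\omega(1)$, converge pointwise to $v\circ T-v$, and have integral zero for every invariant probability $\mu$. Fatou's lemma gives $\int f\,d\mu\le0$, so $m(f,T)=0$.

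Finally, fix a large integer $k$ and put $\psi:=\mp(\Phi-k^2)$. Then $\psi\circ T-\psi=\Delta$ near $0$, and $v=\psi$ wherever $0\le\psi\le k-1$. The set $J:=\{1\le\psi\le k-3\}$ is a compact subinterval of $(0,1]$, which approaches $0$ as $k\to\infty$. If $x\in J$ and $y\in[x/2,2x]$, then by~\eqref{phi} both $\psi(y)$ and $\psi(T(y))$ lie in $[0,k-1]$, so that
\[
g(y)=\min\{\Delta(y),\omega(y)\}\asymp h(y)\asymp\Delta(x).
\]
By~\eqref{sandwich}, $f\ge c\,(\psi\circ T-\psi)$ on $J$, with $c>0$ independent of $k$. Take $a$ with $\psi(a)=1$. Since $\inf_J\Delta>0$, the orbit of $a$ leaves $J$ at some first time $n$, and $\psi(T^n(a))>k-3$. Any sub-action $u$ for $f$ then satisfies
\[
u(T^n(a))-u(a)\ge\sum_{j=0}^{n-1}f(T^j(a))\ge c\,(k-4).
\]
As $k$ is arbitrarily large, $u$ is unbounded.
\end{proof}

\end{document}
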